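\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cc}{\widehat{\mathbb{C}}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ovl}[1]{\overline{#1}}
\newcommand{\sm}{\setminus}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\DeclareMathOperator{\modulus}{mod}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\pr}{pr}
\newcommand{\cmod}[1]{\modulus\left(#1\right)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{The sharp form of the Kahn--Lyubich Covering Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

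\begin{document}

\begin{abstract}
The Covering Lemma of Kahn and Lyubich compares the modulus of a thin annulus with that of its image under a branched covering. We determine the best constant in this lemma for every collar parameter $\eta$ and every local degree $d$. It is the value of an extremal problem for parallel slits in a strip; it never exceeds $1$ and tends to $0.336\ldots$ as $\eta/d\to0$. We also find how thin the annulus has to be. The threshold has order $1/N$ for maps of degree $N$, and order $\eta/(d^2D)$ for maps, possibly of infinite degree, with $D$ singular values. Both orders are optimal.
\end{abstract}

\maketitle

\section{Introduction}

The Covering Lemma \cite{KL} is one of the main sources of a priori bounds in complex dynamics; see \cite{KLLC,KvS,CDKS,DL}. It concerns a branched covering $f\colon(U,\Lambda',\Lambda)\to(V,B',B)$ between nests of disks, of degree $N$ on $U$ and of degree $d$ on $\Lambda'$. It says that the \emph{collar assumption}
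\begin{equation}\label{Eq:Collar}
\cmod{B'\sm\ovl B}\ge\eta\cmod{U\sm\ovl\Lambda},\qquad \eta\in(0,1],
\end{equation}
implies
\begin{equation}\label{Eq:CL}
\cmod{V\sm\ovl B}\le A\,\frac{d^2}{\eta}\cmod{U\sm\ovl\Lambda}
\end{equation}
with $A=2$, once $\cmod{U\sm\ovl\Lambda}$ is below an unspecified threshold $\eps(\eta,N)$. Recently Drach \cite{Dr} gave a proof by hyperbolic area, which applies to all maps with at most $D$ singular values. His constant is $A=32$. His threshold is $\eta/(32\pi D^3)$ for $d\le D$ (the proof gives $\eta/(32\pi d^2D)$), and $1/(32\pi N^3)$ for maps of degree $N$. In this note we find the optimal constant and the optimal order of the threshold, and we obtain them simultaneously.

Throughout, $\Lambda\Subset\Lambda'\Subset U$ and $B\Subset B'\Subset V$ are open Jordan disks in $\Cc$, and $f\colon U\to V$ is a holomorphic map whose restrictions $\Lambda\to B$ and $\Lambda'\to B'$ are proper, the latter of degree $d$. We assume that $f$ is a covering over $V\sm S_f$, where the set $S_f$ of singular values has at most $D\ge1$ points. We write $N$ for the degree of $f$ if $f$ is proper, and put $N=\infty$ otherwise. Set
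\[
X=\frac1{\cmod{U\sm\ovl\Lambda}},\qquad Y=\frac1{\cmod{V\sm\ovl B}},\qquad Z=\frac1{\cmod{B'\sm\ovl B}}.
\]

The answer comes from the following model. To $n\ge1$ parallel slits in a strip, separated by gaps $r_0,\dots,r_n>0$, we attach the \emph{slit triple}
\begin{equation}\label{Eq:Triple}
x=\sum_{i=1}^n\left(\frac1{r_0+\dots+r_{i-1}}+\frac1{r_i+\dots+r_n}\right),\qquad
y=\frac1{r_0}+\frac1{r_n},\qquad z=y+\sum_{j=1}^{n-1}\frac4{r_j}.
\end{equation}
Let $\mathcal C\subset\R^3$ be the cone of finite (possibly empty) sums of slit triples, and define
\[
\Phi(Y,Z):=\sup\{x:(x,y,z)\in\mathcal C,\ y\le Y,\ z\le Z\}.
\]
We will see that $\Phi(Y,Z)\le\sqrt{YZ}$, and that for $\tau\in(0,1]$ the equation $\Phi(y,1)=\tau$ has exactly one solution $y(\tau)\in(0,1]$. Put $\kappa(\tau):=\tau^2/y(\tau)$.

\begin{theorem}[The sharp Covering Lemma]\label{Thm:Main}
For every $\delta>0$ there are constants $C_\delta,c_\delta>0$, depending only on $\delta$, such that in the setting above
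\begin{equation}\label{Eq:Main}
X\le(1+\delta)\,d\,\Phi(Y,Z)+C_\delta\min\left\{N,\ d\sqrt{DZ}\right\}.
\end{equation}
If the collar assumption \eqref{Eq:Collar} holds and
\begin{equation}\label{Eq:Threshold}
\cmod{U\sm\ovl\Lambda}<c_\delta\max\left\{\frac1N,\ \frac{\eta}{d^2D}\right\},
\end{equation}
then
\[
\cmod{V\sm\ovl B}\le(1+\delta)\,\kappa\!\left(\frac\eta d\right)\frac{d^2}{\eta}\cmod{U\sm\ovl\Lambda}.
\]
\end{theorem}

Neither the constant nor the order of the threshold can be improved.

\begin{theorem}[Optimality]\label{Thm:Sharp}
Let $\eta\in(0,1]$ and $d\ge1$.
\begin{enumerate}
\item If $\eta/d<1$ and $A<\kappa(\eta/d)$, then there are proper maps of one fixed degree, with $\cmod{U\sm\ovl\Lambda}$ arbitrarily small, that satisfy \eqref{Eq:Collar} and violate \eqref{Eq:CL}.
\item For every $A>0$ there is $C_A$, depending only on $A$, with the following property. If $\eta/d\le1/2$ and $D\ge C_A$, then some proper map with at most $D$ critical values, and of degree $N$ comparable to $d^2D/\eta$, satisfies \eqref{Eq:Collar} and violates \eqref{Eq:CL}, although
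\[
\cmod{U\sm\ovl\Lambda}\le C_A\min\left\{\frac1N,\ \frac{\eta}{d^2D}\right\}.
\]
\end{enumerate}
\end{theorem}

The case $\eta=d=1$ omitted in (1) is vacuous, since $X<Z$ when $d=1$.

\begin{remark}[Values of $\kappa$]
By Lemma~\ref{Lem:Phi} below, $\kappa$ is continuous, $\kappa(1)=1$, and
\begin{equation}\label{Eq:Kappa}
\kappa(\tau)\le\frac{1+2\tau+\sqrt{1+4\tau-4\tau^2}}4,\qquad
\lim_{\tau\to0}\kappa(\tau)=\kappa_0:=\max_{p>0}\frac{p-p^{-1}+2\log p}{4(1+p)}=0.336\ldots
\end{equation}
In particular, $\kappa(\tau)<1$ for $\tau<1$. So $A=1$ is the smallest constant for which the Covering Lemma holds for all $\eta$ and $d$. If $\eta/d\le1/2$, for instance if $d\ge2$, then it holds with $A=0.86$ and with an absolute constant in \eqref{Eq:Threshold}.
\end{remark}

\begin{remark}[Dependence on $\delta$]
The proof gives a poor dependence of $C_\delta$ on $\delta$. We do not know whether \eqref{Eq:Main} holds with $\delta=0$.
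\end{remark}

\begin{remark}[The method]
The main step, Lemma~\ref{Lem:Loc}, does not involve $f$. It cuts $\ovl B$ into pieces of bounded hyperbolic size whose widths add up to at most $(1+\delta)\Phi(Y,Z)$. Away from the singularities, each piece is then lifted by at most $d$ univalent branches.

Parallel slits as a test configuration, and their treatment by the Series Law, go back to \cite{KL}. The area estimates of Lemma~\ref{Lem:Drach}, and the way we use them near singular values, come from \cite{Dr}. In Step~4 of Lemma~\ref{Lem:Loc} we use the random sampling method of Clarkson and Shor \cite{CS}. For real maps, a stronger form of the Covering Lemma was proved in \cite[Lemma 9.1]{KvS}.
\end{remark}

\section{Some preliminary lemmas}

Metric notions in a Jordan disk $V$ refer to its hyperbolic metric of curvature $-1$. We write $\ell_V$ and $\Area_V$ for length and area, $\Delta(x,r)$ for open disks, and $\Nb_r(E)$ for closed neighborhoods. A \emph{unit disk} is a closed disk of radius $1$. The letter $C$ stands for positive constants, absolute unless stated otherwise.

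The \emph{width} $W(\Gamma)$ of a curve family is the infimum of the areas of the conformal metrics in which all its curves have length at least $1$; see \cite{Ahl} and \cite[Appendix]{KL}. For any set $E\Subset V$, let $W_V(E)$ be the width of the family of curves in $V$ from $E$ to $\partial V$. It is monotone and subadditive in $E$, and it decreases as $V$ grows. If $E$ is a closed Jordan disk, then $W_V(E)=1/\cmod{V\sm E}=\int|\nabla v|^2$. Here $v$ is the \emph{potential} of $(V,E)$: it equals $1$ on $E$, vanishes on $\partial V$, and is harmonic in between. Taking the full preimage of $E$ under a proper map of degree $k$ multiplies the width by $k$. In particular, $Y\le Z$ and $X\le dZ$.

\begin{lemma}[{\cite[Lemmas 2--4]{Dr}}]\label{Lem:Drach}
Let $E\Subset V$ be a closed Jordan disk with potential $v$.
\begin{enumerate}
\item If $S\subset V$ is finite, then $\Area_{V\sm S}(F)\le\Area_V(F)+2\pi\,\#S$ for all measurable $F\subset V\sm S$.
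\item If a smooth Jordan curve $\gamma\subset V\sm E$ encloses $E$, then $W_V(E)\le\ell_V(\gamma)+2\pi/3$.
\item $\Area_V(\{v>t\})\le W_V(E)/t$ for $0<t<1$.\qed
\end{enumerate}
\end{lemma}

\begin{lemma}\label{Lem:Hull}
Let $H\subset V$ be a compact convex set of perimeter $\per H$.
\begin{enumerate}
\item If $H$ is the convex hull of a closed Jordan disk $E$, then $\per H\le2W_V(E)$.
\item $H$ is covered by $C(1+\per H)$ unit disks.
\item For $M\ge3$ there is a closed set $\Sigma$, covered by $C(1+\per H)/M$ unit disks, such that every connected subset of $H\sm\Sigma$ has diameter at most $4M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each level curve of the potential $v$ encloses $E$, so its length is at least $\per H$. The energy of $v$ on $\{v>1/2\}$ is $W_V(E)/2$. The co-area formula, the Cauchy--Schwarz inequality and Lemma~\ref{Lem:Drach}(3) give
\[
\tfrac12\per H\le\int_{1/2}^1\ell_V(\{v=t\})\,dt\le\left(2W_V(E)\cdot\tfrac12W_V(E)\right)^{1/2}.
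\]

(2) Since $\Area_V(H)\le\per H$, the Steiner formula bounds the area of $\Nb_1(H)$ by $C(1+\per H)$. Take the unit disks centered at a maximal $1$-separated subset of $H$.

(3) Cover $H$ by $m$ unit disks as in (2), and fix $o\in H$. By averaging, there is $r\in(0,M]$ such that the circles about $o$ with radii $r,r+M,r+2M,\dots$ meet at most $2m/M$ of these disks. The part $\Sigma_0$ of the circles that lies in $H$ has length at most $Cm/M$. Mark at most $Cm/M^2$ points of $\Sigma_0$ so that arcs of $\Sigma_0$ without marked points have length at most $2M$. Let $\Sigma$ consist of $\Sigma_0$ and the outward radial segments of length $M$ starting at the marked points.

A connected subset of $H\sm\Sigma$ lies in the central disk or between two consecutive circles. In the second case, its radial projection to the inner circle lies in $H$ by convexity, and avoids the marked points. So its diameter is at most $M+2M+M$.
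\end{proof}

\begin{lemma}\label{Lem:Phi}
The function $\Phi$ is continuous, homogeneous of degree one, superadditive and non-decreasing in each variable on $[0,\infty)^2$. For $Y\le Z$,
\[
\max\{Y,\ C^{-1}\sqrt{YZ}\}\le\Phi(Y,Z)\le\sqrt{YZ}.
\]
The function $\kappa$ is well defined, extends to a positive continuous function on $[0,1]$ with $\kappa(1)=1$, and satisfies \eqref{Eq:Kappa}.
\end{lemma}

\begin{proof}
Homogeneity, superadditivity and monotonicity are clear, so $\Phi$ is concave. The triples with $n=1$ give $\Phi(Y,Z)\ge Y$ for $Y\le Z$.

For a slit triple put $x_i=1/(r_0+\dots+r_{i-1})$ and $s=x_2+\dots+x_n$. For $1\le i<n$ we have $1/r_i=x_{i+1}+x_{i+1}^2/(x_i-x_{i+1})$. By Cauchy--Schwarz, $(z-y)/4\ge s+r_0s^2$. Reversing the order of the gaps gives $(z-y)/4\ge s'+r_ns'^2$, where $s+s'=x-y$. Adding, we get $(z-y)/2\ge(x-y)+(x-y)^2/y$, that is,
\begin{equation}\label{Eq:Cone}
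x^2+(x-y)^2\le yz.
\end{equation}
For $y,z\ge0$ this condition defines a convex cone, so it holds on $\mathcal C$. Hence $\Phi\le\sqrt{YZ}$ everywhere, and the concave function $\Phi$ is continuous up to the axes. The function $\Phi(\cdot,1)$ is concave, is less than $1$ on $[0,1)$, and fixes $0$ and $1$. So it is an increasing homeomorphism of $[0,1]$. Thus $\kappa$ is continuous and positive on $(0,1]$, and $\kappa(1)=1$. Passing to the limit in \eqref{Eq:Cone} gives $\tau^2+(\tau-y(\tau))^2\le y(\tau)$. This reads $2\kappa^2-(1+2\tau)\kappa+\tau^2\le0$, which yields the first part of \eqref{Eq:Kappa}.

For the second part, normalize $\sum r_j=1$, and put $a_i=r_0+\dots+r_{i-1}$ and $g(t)=1/t+1/(1-t)$. Then $x=\sum g(a_i)$. With $p=(1-a_1)/a_1$, $p'=a_n/(1-a_n)$ and $h(p)=p-p^{-1}+2\log p$,
\begin{equation}\label{Eq:g}
\int_{a_1}^{a_n}g^2\,dt=h(p)+h(p')\le4\kappa_0(2+p+p')=4\kappa_0\,y.
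\end{equation}
To each $i$ with $1<i<n$ assign the gap $[a_{i-1},a_i]$ if $a_i\le1/2$, and the gap $[a_i,a_{i+1}]$ otherwise. These gaps are distinct, and $g\ge g(a_i)$ on the gap assigned to $i$. Also $g(a_1),g(a_n)\le y$. By Cauchy--Schwarz,
\[
x\le2y+\left(\frac z4\int_{a_1}^{a_n}g^2\,dt\right)^{1/2}\le2y+\sqrt{\kappa_0yz}.
\]
This bound passes to sums, so $\Phi(y,1)\le2y+\sqrt{\kappa_0y}$.

Conversely, fix $a_1$ and $a_n$ so that $p=p'>1$ attains the maximum defining $\kappa_0$. Then \eqref{Eq:g} is an equality. Space the $a_i$ evenly with respect to $g\,dt$. As $n\to\infty$, we have $x\sim n\int g^2/\int g$ and $z\sim4n^2\int g^2/(\int g)^2$, so $x^2/(yz)\to\kappa_0$. By monotonicity, $\Phi(y,1)^2/y\to\kappa_0$ as $y\to0$. This completes \eqref{Eq:Kappa}. It also shows that $\kappa$ is bounded away from $0$, which is the remaining lower bound on $\Phi$.
\end{proof}

The function $\Phi$ enters the proof through the following form of the Series Law. Let $\nu$ and $\mu$ be the area measures of two conformal metrics of finite area. We call lengths in these metrics \emph{$\nu$-lengths} and \emph{$\mu$-lengths}.

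\begin{lemma}\label{Lem:Series}
Let $G_0,\dots,G_n$ be disjoint Borel subsets of a Borel set $G$. Say that a curve \emph{traverses} $G_j$ if its part in $G_j$ has $\mu$-length at least $2$ (for $0<j<n$), or has both lengths at least $1$ (for $j=0,n$). Suppose that, for $1\le i\le n$, all curves of a family $\Gamma_i^-$ traverse $G_0,\dots,G_{i-1}$, and all curves of a family $\Gamma_i^+$ traverse $G_i,\dots,G_n$. Then
\[
\sum_{i=1}^n\left(W(\Gamma_i^-)+W(\Gamma_i^+)\right)\le\Phi(\nu(G),\mu(G)).
\]
\end{lemma}

\begin{proof}
Define a metric $\sigma_j$ supported on $G_j$ as half of the $\mu$-metric if $0<j<n$, and as the one of the two metrics with smaller area on $G_j$ if $j=0,n$. Let $1/r_j$ be its area plus $\eps>0$. In the metric $\sum_{j<i}r_j\sigma_j$, the curves of $\Gamma_i^-$ have length at least $r_0+\dots+r_{i-1}$, and the area is at most the same number. So $W(\Gamma_i^-)\le1/(r_0+\dots+r_{i-1})$, and similarly for $\Gamma_i^+$. The sum in question is therefore at most $x\le\Phi(y,z)$, in the notation of \eqref{Eq:Triple}. Here $y\le\nu(G)+2\eps$ and $z\le\mu(G)+4n\eps$. Let $\eps\to0$.
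\end{proof}

\section{Proof of Theorem~\ref{Thm:Main}}

\begin{lemma}[Localization]\label{Lem:Loc}
For every $\delta>0$ there is $L_\delta$ with the following property. For any Jordan disks $B\Subset B'\Subset V$, the set $\ovl B$ is a finite union of \emph{pieces} $P$, each contained in a connected subset of $B'$ of diameter at most $L_\delta$ in $V$, such that
\[
\sum_PW_V(P)\le(1+\delta)\,\Phi(Y,Z).
\]
\end{lemma}

\begin{proof}
We will cut $V$ into columns, in which most pieces run from side to side, and half-planes, in which most pairs of pieces are nested. Lemma~\ref{Lem:Series} applies to both.

Assume that $V$ is a round disk, and write $K=\ovl B$. Fix $\theta\in(0,1/10)$ and an integer $q\ge10$, and put
\[
L=q^{q^3+2},\qquad M=L^8.
\]
In this proof the constants $C$ may depend on $\theta$, but not on $q$. A quantity is \emph{negligible} if it is at most $Cq^{-1/2}\sqrt{YZ}$. We will take $L_\delta=4M$. If $\diam K\le4M$, the single piece $K$ suffices, since $Y\le\Phi(Y,Z)$. So assume that $\diam K>4M$. Then $Y\ge4M$ by Lemma~\ref{Lem:Hull}(1).

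Let $v$ and $b_0$ be the potentials of $(V,K)$ and $(B',K)$. Let $B''=\{b_0>\theta\}$, and let $H$ be the convex hull of $\ovl{B''}$. Since $v\ge b_0$, we have $W_V(\ovl{B''})\le Y/\theta$, and so $\per H\le CY$. Put $b=\psi\circ b_0$, extended by zero, where $\psi$ is smooth, vanishes on $[0,\theta]$, equals $1$ near $1$, and satisfies $0\le\psi'\le1+2\theta$. Let $\nu$ and $\mu$ be the area measures of the metrics $|\nabla v||dz|$ and $|\nabla b||dz|$. Then
\[
\nu(V)=Y,\qquad\mu(V)\le(1+2\theta)^2Z.
\]
As $b=1$ on $K$ and $b=0$ outside $B''$, the following holds.
\begin{itemize}
\item[$(*)$] If a curve in a set $T$ meets $K$ in $n$ different components of $B''\cap T$, then its $\mu$-length is at least $2(n-1)$. It is at least $2n$ if both ends of the curve are on $\partial V$.
\end{itemize}

\medskip\noindent\emph{Step 1: a rough count.}
A \emph{local component at $x$} is a component of $B''\cap\Delta(x,2)$ that meets $K\cap\ovl{\Delta(x,1)}$. Since $K$ is path-connected and large, each of them meets $K$ on every circle about $x$ of radius between $1$ and $2$. By $(*)$ and Cauchy--Schwarz,
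\begin{equation}\label{Eq:Local}
\#\{\text{local components at }x\}\le1+C\sqrt{\mu(\Delta(x,2))}.
\end{equation}
Suppose that $E\subset K$ is covered by $sY$ unit disks, where $s\le C$. A maximal $1$-separated subset of $E$ has at most $CsY$ points, and the disks of radius $2$ about them have bounded overlap. Summing \eqref{Eq:Local}, we find that
\begin{equation}\label{Eq:Rough}
E\text{ is covered by at most }C\sqrt{sYZ}\text{ local components at points of }E.
\end{equation}
Call $E\subset K$ \emph{small} if it is covered by $CY/q$ unit disks. A local component has width at most $C$. So a small set is a union of pieces of negligible total width.

\medskip\noindent\emph{Step 2: an ideal polygon.}
Go once around $\partial V$, choosing vertices as follows. Take each vertex as far from the previous one as possible, subject to the condition that the open half-plane over the arc between them contains at most length $L$ of $\partial H$. Every closed half-plane but the last then contains at least length $L$. We obtain a closed ideal polygon $\Pi$, whose complement consists of half-planes $V_1,\dots,V_m$ with
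\[
3\le m\le CY/L,\qquad\per(H\cap V_k)\le2L,\qquad\diam(H\cap V_k)\le L.
\]
(We have $m\ge3$ because $\diam H>2L$.) Comparing visual angles shows that a disk of bounded radius meets boundedly many $V_k$, and that a disk of radius $1/2$ meets at most two.

Let $\pr\colon V\to\Pi$ be the nearest point projection. Identify each $V_k$ conformally with $\R\times(0,\pi/2)$, so that $\R\times\{0\}$ is a side of $\Pi$ parametrized by arc length. The vertical segments are then the fibers of $\pr$.

Given two sides $g,g'$ of $\Pi$, parametrize them by arc length so that the reflection exchanging them sends $g(t)$ to $g'(t)$. The parameters $t$ with $\dist(g(t),g'(t))<1/10$ form an interval. If it is non-empty, the corresponding segments $[g(t),g'(t)]$ sweep out a \emph{band}. Different bands are disjoint, since no point is within $1/10$ of three sides. So the bands are the edges of a simple outerplanar graph on the set of sides, and there are at most $2m$ of them. A point of $\Pi$ outside the bands is within $1/100$ of at most one side, so $\Pi$ contains half of the disk of radius $1/100$ about it. As $\Area_V(\Pi)<\pi m$, the part of $\Pi$ outside the bands is covered by $Cm$ unit disks.

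In a given band, the \emph{transversal} with parameter $t$ is the crosscut $\pr^{-1}([g(t),g'(t)])$ of $V$. For a compact interval $J$ of parameters, let $T(J)$ be the union of its transversals. This is a quadrilateral with two extreme transversals as \emph{sides}, and with a \emph{floor} and a \emph{ceiling} on $\partial V$. Give it the hyperbolic metric in $\Pi$ and the Euclidean metric of the strip in each $V_k$. Then the transversals have length between $\pi$ and $4$, and $C^{-1}\le|\nabla t|\le C$. Hence the transversals of $T(J)$ have width at least $|J|/C$, and the curves in $T(J)$ joining its sides have width at most $C/|J|$. Connected subsets of $H\cap T(J)$ have diameter at most $2L+|J|+1$.

\medskip\noindent\emph{Step 3: columns.}
A component of $B''\cap T(J)$ is \emph{crossing} if it contains an arc of $K$ joining the sides of $T(J)$. Let $c(J)$ be the number of crossing components. Clearly $c(J')\ge c(J)$ for $J'\subset J$. If $c(J)\ge1$, every transversal of $T(J)$ has $\nu$-length at least $2$ and $\mu$-length at least $2c(J)$. Therefore
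\begin{equation}\label{Eq:Cross}
|J|\le C\nu(T(J)),\qquad c(J)^2|J|\le C\mu(T(J))\qquad\text{if }c(J)\ge1.
\end{equation}

We look for a scale at which $c$ is nearly unchanged by subdivision. Given $t_0\in\R$, the intervals of \emph{level} $i$ in a band are those intervals $[t_0+jq^i,t_0+(j+1)q^i]$, $j\in\Z$, that lie in its parameter interval. Let $F_i$ be the sum of $c(J)|J|$ over the intervals of level $i$ in all bands. Then $F_1\ge F_2\ge\dots\ge0$, and $F_1\le C\sqrt{YZ}$ by \eqref{Eq:Cross}. Put $l=q^{i+1}$, and let $\mathcal M$ be the union of all transversals with $\dist(t,t_0+l\Z)\le2l/q$.

Choose $i\in\{1,\dots,q^3\}$ and $t_0\in[0,q^{q^3+1}]$ uniformly and independently. The expectation of $F_i-F_{i+1}$ is at most $Cq^{-3}\sqrt{YZ}$, and a given point lies in $\mathcal M$ with probability at most $4/q$. By Markov's inequality we can fix $i$ and $t_0$ with
\begin{equation}\label{Eq:Choice}
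F_i-F_{i+1}\le Cq^{-3}\sqrt{YZ},\qquad\nu(\mathcal M)\le CY/q,\qquad\mu(\mathcal M)\le CZ/q.
\end{equation}
Note that $q^2\le l\le L/q$.

A \emph{column} is a set $T(J)$, where $J$ has level $i+1$, $c(J)\ge1$, and $\nu(T(J))\le ql$. Let $J'$ and $J''$ be the first and the last subinterval of level $i$ in $J$. The \emph{core} of the column is $T(J)\sm(T(J')\cup T(J''))$. The pieces in the column are the non-empty intersections of $K$ with the core and with a component of $B''\cap T(J)$. A curve that starts in the core and leaves the column crosses $T(J')$ or $T(J'')$. Such curves have width at most $C$.

Let $e(J)$ be the number of pieces that come from non-crossing components. Since $K\not\subset T(J)$, each of these components contains an arc of $K$ that crosses $T(J')$ or $T(J'')$. Hence $e(J)\le c(J')+c(J'')-2c(J)$, and
\[
\sum_Je(J)\le\frac ql\,(F_i-F_{i+1})\le\frac{C\sqrt{YZ}}{q^2l}.
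\]
Each piece has width at most $\nu(T(J))+C\le Cql$. So these pieces have negligible total width.

Now let $O_1,\dots,O_n$ be the crossing components of a column. Choose in each $O_j$ a crosscut $\gamma_j\subset K$ of the column joining its sides, and number them from the floor to the ceiling. They cut the column into regions $G_0,\dots,G_n$, and $O_j\subset G_{j-1}\cup\gamma_j\cup G_j$. A curve in the column from the floor to $K\cap O_j$ crosses $G_0,\dots,G_{j-2}$ completely. It also contains an arc in $G_{j-1}$ that runs from $\gamma_{j-1}$ (from the floor, if $j=1$) to $K\cap O_j$. By $(*)$, it traverses $G_0,\dots,G_{j-1}$. In the same way, a curve from the ceiling traverses $G_j,\dots,G_n$. By Lemma~\ref{Lem:Series}, the pieces in $O_1,\dots,O_n$ have total width at most
\begin{equation}\label{Eq:Column}
\Phi\big(\nu(T(J)),\mu(T(J))\big)+Cc(J).
\end{equation}
The sum of $c(J)$ over all columns is at most $F_1/l$, which is negligible.

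Let $K^*$ be the part of $K$ outside all cores. We claim that
\begin{equation}\label{Eq:Rest}
\pr(K^*)\text{ is covered by }CY/q\text{ unit disks}.
\end{equation}
The part outside the bands needs $Cm$ disks. In each band, the parameters of the transversals that meet $K$ form an interval, because $K$ is connected. Apart from two end segments of length at most $l$, this interval is tiled by intervals $J$ of level $i+1$ with $c(J)\ge1$. The end segments of all bands need $Cml\le CY/q$ disks. The intervals with $\nu(T(J))>ql$ have total length at most $Y/q$. By \eqref{Eq:Cross}, the subintervals $J',J''$ of the columns have total length at most $CY/q$. This proves \eqref{Eq:Rest}. In particular $K^*\cap\Pi$ is small, and it remains to treat the sets $K^*\cap V_k$.

\medskip\noindent\emph{Step 4: the order in a half-plane.}
Take $\Sigma$ from Lemma~\ref{Lem:Hull}(3). It is covered by $CY/M$ unit disks. Call the components of $B''\sm\Sigma$ \emph{clusters}. They have diameter at most $4M$, so $K$ meets $\Sigma$. Put $n_0=L^2\sqrt{Z/Y}$. We say that $V_k$ is \emph{good} if it is disjoint from $\Nb_5(\Sigma)$ and $K\cap V_k$ meets at most $n_0$ clusters.

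At most $CY/M$ half-planes meet $\Nb_5(\Sigma)$. By \eqref{Eq:Rough}, $K$ is covered by $C\sqrt{YZ}$ local components. Each of them meets boundedly many half-planes, and it lies in a single cluster if one of these half-planes avoids $\Nb_5(\Sigma)$. So at most $CY/M+C\sqrt{YZ}/n_0\le CY/L^2$ half-planes are not good. Each $H\cap V_k$ is covered by $CL$ unit disks. Hence the part of $K$ in these half-planes is small.

Let $V_k$ be good, and call its boundary arc on $\partial V$ its \emph{floor}. A \emph{layer} of $V_k$ is a non-empty intersection of $K\cap V_k$ with a cluster. The layers are disjoint and relatively closed in $V_k$, and no component of $B''\cap V_k$ meets two of them. For distinct layers, write $E\prec E'$ if every curve in $V_k$ from the floor to $E'$ meets $E$. This is a strict partial order. Let $I_k$ be the number of unordered incomparable pairs. We claim that
\begin{equation}\label{Eq:Pairs}
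\sum_{V_k\text{ good}}I_k\le CZ/L^2.
\end{equation}

By \eqref{Eq:Rough}, the set $\{x\in K:\dist(x,\Sigma)=3\}$ is covered by at most $C\sqrt{YZ/M}$ local components at its points. They lie in $\Nb_5(\Sigma)\sm\Sigma$. Let $\widehat K$ be their union with $\{x\in K:\dist(x,\Sigma)\ge3\}$, and call the path components of $\widehat K$ \emph{threads}. Since $K$ is path-connected and meets $\Sigma$, each thread contains one of these local components. So the number $n_1$ of threads is at most $C\sqrt{YZ/M}$. Each thread lies in one cluster, and $\widehat K\cap V_k=K\cap V_k$ for good $V_k$.

Select each cluster, together with its threads, independently with probability $1/n_0$. Call a good $V_k$ \emph{active} if exactly two of its layers are selected and these two are incomparable. This has probability at least $I_kn_0^{-2}(1-1/n_0)^{n_0}\ge I_k/(4n_0^2)$. An active $V_k$ contains two curves that start on its floor, end on two different selected threads, and otherwise avoid all selected threads.

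Form a simple bipartite graph by joining each active half-plane to these two threads and to one extra vertex $\infty$. This graph is planar. Indeed, draw $\infty$ outside $\ovl V$. Represent an active half-plane by a tripod inside the union of its two curves, its floor, and an exterior arc to $\infty$. Represent a thread by a finite tree in it that connects the relevant endpoints. Then contract the trees. If there are $a\ge1$ active half-planes and $n'$ selected threads, Euler's formula gives $3a\le2(a+n'+1)-4$. So $a\le2n'$ in all cases. Taking expectations, we get $\sum I_k\le8n_0n_1$, which implies \eqref{Eq:Pairs}.

\medskip\noindent\emph{Step 5: widths in a half-plane.}
The pieces in a good $V_k$ are the sets $E\cap K^*$, where $E$ is a layer. Let $p(E)$ be the number of predecessors of $E$. List the layers as $E_1,E_2,\dots$ with $p$ non-decreasing; this list extends the order $\prec$. If $p(E_j)=j-1-t$, then for $0\le r<t$ the layer $E_{j-r}$ is incomparable with at least $t-r$ earlier layers. Hence $t(t+1)/2\le I_k$, and so
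\[
p(E_{s_k+j})\ge j-1,\qquad\text{where }s_k=\lfloor\sqrt{2I_k}\rfloor.
\]
Every layer has width at most $CL$. By \eqref{Eq:Pairs}, the first $s_k$ layers of all good $V_k$ have total width at most $CL\sqrt{m\sum I_k}\le C\sqrt{YZ/L}$. This is negligible.

A \emph{box} is a set $Q=[j,j+1]\times(0,\pi/2)$, $j\in\Z$, that lies in a good half-plane and meets $K^*$. By \eqref{Eq:Rest} there are at most $CY/q$ boxes in total. Put $Q^+=[j-1,j+2]\times(0,\pi/2)$, and let $\Omega_k$ be the union of the sets $Q^+$ in $V_k$. We split the curves from a piece to $\partial V$ into those that stay in $\Omega_k$ and those that do not.

For the first kind, let $G_0$ be the set of points that can be joined to the floor in $V_k\sm K$. Let $h(x)$ be the infimum of the $\mu$-lengths of curves in $V_k$ from $G_0$ to $x$. A curve in $V_k$ from $G_0$ to a layer $E$ meets all predecessors of $E$, so $h\ge2p(E)$ on $E$ by $(*)$. Put $G_j=\{2j-2<h<2j\}$ for $j\ge1$. These sets are disjoint from each other and from $G_0$. Since $h$ is $1$-Lipschitz for the $\mu$-length, a curve in $V_k$ from the floor to $E_{s_k+j}$ traverses $G_0,\dots,G_{j-1}$. Apply Lemma~\ref{Lem:Series} to the sets $G_j\cap\Omega_k$, taking the last set and all the families $\Gamma_j^+$ to be empty. For the layers after the first $s_k$, the curves of the first kind have total width at most
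\begin{equation}\label{Eq:Half}
\Phi\big(\nu(\Omega_k),\mu(\Omega_k)\big).
\end{equation}

A curve of the second kind starts in a box $Q$ and leaves $Q^+$. It either crosses one of the two rectangles that make up $Q^+\sm Q$, or it joins the base $\pr(Q^+)$, a segment of length $3$, to $\partial V$. For a given $Q$, such curves have width at most $C$. So it suffices to count the pairs formed by a box and a layer that meets it.

Let $E$ meet $Q$, and follow an arc of $K$ from $E\cap Q$ until it reaches the boundary of $Q^+$. This arc stays in the cluster of $E$. If it ends on the base, it meets a local component at one of the two endpoints of $\pr(Q)$, and this component lies in the same cluster. The number of such layers is bounded by \eqref{Eq:Local}. Otherwise the arc crosses one of the two rectangles of $Q^+\sm Q$. Applying $(*)$ to the vertical segments, we see that there are at most $2+C\sqrt{\mu(Q^+)}$ such layers. The sets $Q^+$, and the disks of radius $2$ about the endpoints of the segments $\pr(Q)$, have bounded overlap. By Cauchy--Schwarz, the number of pairs is at most $C(Y/q+\sqrt{YZ/q})$, which is negligible.

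\medskip\noindent\emph{Step 6: summation.}
The columns have disjoint interiors, and the sets $\Omega_k$ are disjoint. Each box contains a point outside the cores, and $l/q\ge2$, so a column meets $\Omega_k$ only inside $\mathcal M$. Add up \eqref{Eq:Column}, \eqref{Eq:Half} and the negligible terms. By \eqref{Eq:Choice} and the superadditivity of $\Phi$,
\[
\sum_PW_V(P)\le(1+C/q)(1+2\theta)^2\,\Phi(Y,Z)+Cq^{-1/2}\sqrt{YZ}.
\]
By Lemma~\ref{Lem:Phi}, $\sqrt{YZ}\le C\Phi(Y,Z)$. It remains to choose $\theta$ small and then $q$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
For $R>2L_\delta$, let $U_R$ be the set of points $z\in U$ such that $f$ has an inverse branch on $\Delta(f(z),R)$ sending $f(z)$ to $z$. We first estimate the width of $\ovl\Lambda\cap U_R$.

Let $P$ be a piece from Lemma~\ref{Lem:Loc}, contained in a connected set $O\subset B'$ of diameter at most $L_\delta$. Pick $x\in P$ and put $\Delta=\Delta(x,R-L_\delta)$. A radial stretch maps $\Delta$ onto $V$ and is the identity on $\ovl{\Delta(x,L_\delta)}$. Fix $R=R(\delta)$ so large that this map is $(1+\delta)$-quasiconformal. Then every inverse branch $\varphi$ of $f$ on $\Delta$ satisfies
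\[
W_U(\varphi(P))\le W_\Delta(P)\le(1+\delta)W_V(P).
\]
If $z\in\ovl\Lambda\cap U_R$ and $f(z)\in P$, then $z\in\varphi(P)$ for such a branch. Since $\Lambda'$ is a component of $f^{-1}(B')$, we have $\varphi(O)\subset\Lambda'$. So $\varphi(x)$ is one of at most $d$ points, and it determines $\varphi$. Summing over the pieces, we obtain
\begin{equation}\label{Eq:Good}
W_U(\ovl\Lambda\cap U_R)\le(1+\delta)^2\,d\,\Phi(Y,Z).
\end{equation}
We now bound $W_U(\ovl\Lambda\sm U_R)$ in two ways. The constants $C_R$ depend only on $R$.

Suppose that $N<\infty$. Take a maximal $1$-separated subset of $V$. If $z\notin U_R$, let $x$ be a point of this subset within distance $1$ of $f(z)$. The component $\Delta'$ of $f^{-1}(\Delta(x,R+1))$ that contains $z$ has degree $k\ge2$, and it contains $k-1\ge k/2$ critical points, counted with multiplicity. The set $\Delta'\cap f^{-1}(\ovl{\Delta(x,1)})$ contains $z$ and has width at most $Ck$ in $U$. Each of the $N-1$ critical points of $f$ occurs for at most $C_R$ pairs $(x,\Delta')$. Therefore
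\begin{equation}\label{Eq:BadN}
W_U(\ovl\Lambda\sm U_R)\le C_RN.
\end{equation}

Next we show that, for any $N$,
\begin{equation}\label{Eq:BadD}
W_U(\ovl\Lambda\sm U_R)\le C_R\,d\sqrt{DZ}.
\end{equation}
If $Z\le D$, this follows from $X\le dZ$. So let $Z>D\ge1$. We may also assume that $\ovl\Lambda$ has diameter greater than $2$ in $U$, as otherwise $X\le C$. Take a smooth $\chi\colon V\to[0,1]$ with bounded hyperbolic gradient, equal to $1$ on $\Nb_{R+1}(S_f)$ and supported in $\Nb_{R+2}(S_f)$. Take a smooth $b\colon B'\to[0,1]$ with compact support, equal to $1$ on $\ovl B$ and of energy at most $2Z$. Let $u=(b\chi)\circ f$ on $\Lambda'$ and $u=0$ elsewhere.

The energy of $u$ is at most $C_Rd(Z+D)\le2C_RdZ$. The hyperbolic metric of $U$ is bounded by the pullback of that of $V\sm S_f$, because $f$ is a covering there. So Lemma~\ref{Lem:Drach}(1) gives $\Area_U(\{u>0\})\le C_RdD$. By the co-area formula and Cauchy--Schwarz, there is a regular value $t\in(0,1)$ with
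\[
\ell_U(\{u=t\})\le C_R\,d\sqrt{DZ}.
\]
If $z\in\ovl\Lambda\sm U_R$, then $f(z)\in\Nb_R(S_f)$. The point $z$ lies on an arc in $\ovl\Lambda$ of diameter $1$, and $u=1$ on this arc by the Schwarz--Pick lemma. Thus $z$ is enclosed by a component $\gamma$ of $\{u=t\}$ with $\ell_U(\gamma)\ge2$. By Lemma~\ref{Lem:Drach}(2), the part of $\{u=1\}$ enclosed by such a curve has width at most $3\ell_U(\gamma)$. Summing over $\gamma$ proves \eqref{Eq:BadD}.

Estimates \eqref{Eq:Good}--\eqref{Eq:BadD} give \eqref{Eq:Main}, after renaming $\delta$.

Finally, assume \eqref{Eq:Collar}, that is, $Z\le X/\eta$. Apply \eqref{Eq:Main} with a small $\delta'$ in place of $\delta$. By \eqref{Eq:Threshold}, the last term is at most $C_{\delta'}\max\{c_\delta,\sqrt{c_\delta}\}X$, which is less than $\delta'X$ if $c_\delta$ is small. Put $\tau=\eta/d$ and $\tau'=\tau(1-\delta')/(1+\delta')$. By homogeneity, $\tau'\le\Phi(\eta Y/X,1)$. Hence $\eta Y/X\ge y(\tau')$, that is,
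\[
\frac XY\le\left(\frac{1+\delta'}{1-\delta'}\right)^2\kappa(\tau')\,\frac{d^2}\eta.
\]
The function $\kappa$ is positive and uniformly continuous on $[0,1]$. So for $\delta'$ small in terms of $\delta$ alone, the right-hand side is at most $(1+\delta)\kappa(\tau)d^2/\eta$.
\end{proof}

\section{Proof of Theorem~\ref{Thm:Sharp}}

Put $\tau=\eta/d$. We construct proper maps that are univalent on $\Lambda'$ and satisfy $X\ge\tau Z$ and $\tau X>AY$. We then precompose with a branched covering of degree $d$ whose only possible critical value lies in $\Lambda$. This multiplies $X$ and $N$ by $d$, preserves $Y$ and $Z$, and adds at most one critical value. The resulting map has local degree $d$, satisfies \eqref{Eq:Collar} and violates \eqref{Eq:CL}.

\begin{proof}[Proof of (1)]
Take $\tau_1\in(\tau,1)$ so close to $\tau$ that $\tau^2/y(\tau_1)>A$. There is $(x,y,z)\in\mathcal C$ with $x>\tau$, $y\le y(\tau_1)$ and $z\le1$. Then $x>\tau z$ and $\tau x>Ay$. So it suffices to find maps of a fixed degree such that, as $T\to\infty$,
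\begin{equation}\label{Eq:Real}
X\ge Tx-O(1),\qquad Y\le Ty+O(1),\qquad Z\le Tz+O(1).
\end{equation}

We use the strip $\R\times(0,1)$ as a conformal model of $V$. Write $(x,y,z)$ as a sum of slit triples. For a summand with gaps $r_0,\dots,r_n$, put $w=1/\sum r_j$ and $a_i=w(r_0+\dots+r_{i-1})$. Draw a comb with teeth $[s,s+wT]\times\{a_i\}$, $1\le i\le n$, joined by a vertical spine at abscissa $s$. The next comb starts at abscissa $s+wT+2$. Prolong the lowest tooth of each comb to the spine of the next one, lengthening the spines if necessary. The union is a compact tree $K\subset V$.

To build $U$, start with one copy of $V$, which is sheet $1$ for all the combs. For each comb and $2\le i\le n$, let $c_i=(s+i/n,(a_{i-1}+a_i)/2)$. Glue a new sheet $i$ to sheet $i-1$ crosswise along the vertical slit from $c_i$ to the top of the strip. The resulting surface $U$ is a disk by the Riemann--Hurwitz formula, and the degree of the projection $f\colon U\to V$ does not depend on $T$. Lift $K$ so that the spines lie on sheet $1$. Then the $i$-th tooth lies on sheet $i$ over $(s+1,s+wT]$. The vertical segments that join each tooth to the two boundary lines of its sheet fill disjoint rectangles, of total width $Tx-O(1)$.

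For each comb with $n\ge2$, remove from $V$ the horizontal segments from the points $c_i$ to abscissa $s+wT+1$, and the vertical segment at that abscissa from the lowest of them to the top of the strip. What remains is a simply connected neighborhood $V'$ of $K$ without critical values. We have $W_V(K)\le Ty+O(1)$ and $W_{V'}(K)\le Tz+O(1)$. To see this, use test functions that depend only on the height over each interval $[s+2,s+wT-1]$. For $V$, take the function that equals $1$ between the extreme teeth and is linear in the two outer gaps. For $V'$, let it also drop linearly to $0$ at the midlines of the inner gaps. Near the ends of the combs the picture does not depend on $T$, so the remaining energy is bounded.

Now let $B$ be a thin Jordan neighborhood of $K$, let $B'\Subset V'$ be a large Jordan disk, and let $\Lambda$ and $\Lambda'$ be their lifts. This gives \eqref{Eq:Real}.
\end{proof}

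\begin{proof}[Proof of (2)]
Let $U=V=\{|\zeta|<1\}$. We take $f(\zeta)=g(\zeta^n)$, where the power map provides the collar and a Blaschke product $g$ makes $Y$ small.

Let $0<\eps\le1$. We first find an integer $n$ comparable to $1/\tau$, and disks $\Lambda\Subset\Lambda'$, such that $\zeta^n$ maps $\ovl{\Lambda'}$ injectively into $\{|\zeta|\le e^{-\eps}\}$ and
\begin{equation}\label{Eq:Spiral}
X\ge\frac n{5\eps},\qquad X\ge\tau\,W_{\Lambda'}(\ovl\Lambda).
\end{equation}
Write $\zeta=e^{-s+it}$, and for $n\ge1$ put
\[
\Lambda'=\left\{0<t<3,\ |ns-\eps(2+t)|<\frac\eps n\right\},\qquad
\Lambda=\left\{1<t<2,\ |ns-\eps(2+t)|<\frac\eps{2n}\right\}.
\]
Two points of $\ovl{\Lambda'}$ with the same $s$ have arguments differing by at most $2/n$, so $\zeta^n$ is injective there. Also $ns\ge\eps$ on $\ovl{\Lambda'}$. Radial segments show that $X\ge n/(5\eps)$. In the coordinates $(s,t)$, the area of $\Lambda'$ is $6\eps/n^2$, and there is a test function with gradient at most $Cn^2/\eps$. So $W_{\Lambda'}(\ovl\Lambda)\le Cn^2/\eps\le nX/\tau_0$ for an absolute $\tau_0>0$. If $\tau\le\tau_0$, then $n=\lfloor\tau_0/\tau\rfloor$ gives \eqref{Eq:Spiral}. If $\tau_0<\tau\le1/2$, take instead $n=1$, $\Lambda=\{|\zeta|<e^{-2\eps}\}$ and $\Lambda'=\{|\zeta|<e^{-\eps}\}$. Then $X=\pi/\eps=W_{\Lambda'}(\ovl\Lambda)/2$.

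Fix a large $\lambda$, and then $\beta$ large in terms of $\lambda$. For an integer $m\ge2\lambda\beta$, put $\eps=\beta/m$, $r=e^{-\lambda\eps}>1/2$, and
\[
g(\zeta)=\zeta\,\frac{r+\zeta^m}{1+r\zeta^m}=r\zeta+(1-r^2)\frac{\zeta^{m+1}}{1+r\zeta^m}.
\]
On the disk $\{|\zeta|\le e^{-\eps}\}$ we have $|\zeta^m|\le e^{-\beta}$, and therefore
\[
|g'-r|\le C\lambda\beta e^{-\beta}<\frac r2,\qquad
1-|g|\ge(1-r)\frac{1-e^{-\beta}}{1+e^{-\beta}}\ge\frac{\lambda\eps}4.
\]
By the first inequality, $g$ is injective on this disk. So $f$ maps $\Lambda$ and $\Lambda'$ conformally onto Jordan disks $B$ and $B'$, and $X\ge\tau Z$ by \eqref{Eq:Spiral}. By the second inequality, $Y\le8\pi/(\lambda\eps)$. Hence $\tau X/Y\ge\lambda/C>A$ if $\lambda$ is large in terms of $A$.

Take $m=D-2$. After the precomposition, the map has at most $D$ critical values and degree $N=dn(m+1)$, which is comparable to $d^2D/\eta$. Finally, $X\ge dnm/(5\beta)\ge N/(10\beta)$, and $\beta$ depends only on $A$.
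\end{proof}

\end{document}
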